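\documentclass{amsart}
\usepackage{amssymb,amsmath,eucal}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\wdim}{wdim}

\newcommand{\cc}{\mathcal}
\newcommand{\ff}{\mathfrak}
\newcommand{\m}{\mathfrak m}
\newcommand{\perf}{\mathcal D_{\rm per}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Rouquier dimension and weak dimension of commutative rings}
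\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a commutative coherent ring $R$, the Rouquier dimension of the
category of perfect complexes $\perf(R)$ is shown to equal the weak
global dimension of $R$. The same equality is obtained for every ring
of prime characteristic with flat Frobenius, and so for every perfect
ring. It fails for commutative rings in general: for each odd
$r\geq 3$, a reduced ring of Rouquier dimension $r$ and weak global
dimension $2r-1$ is constructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dimension of a ring can be measured in many ways. One of them,
due to Rouquier~\cite{Ro}, uses only the triangulated category
$\perf(R)$ of perfect complexes: it counts the cones needed to build
every object from a single generator, chosen as well as possible.
Rouquier showed that for a smooth affine algebra over a field this
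number is the Krull dimension. Letz~\cite{Le} extended the result to
all regular noetherian rings, and Mifune~\cite{Mi} proved that the
Krull dimension of any commutative noetherian ring is a lower bound
for the dimension of its bounded derived category. Without the
noetherian hypothesis the relevant invariant is the weak global
dimension. Indeed, Stevenson~\cite{St} found a coherent ring of
infinite global dimension and Rouquier dimension zero, and showed
that a coherent ring has finite Rouquier dimension exactly when it
has finite weak global dimension.

Write $\rdim R$ for the Rouquier dimension of $\perf(R)$ and
$\wdim R$ for the weak global dimension of $R$. It follows from a
theorem of Hovey and Lockridge~\cite{HL} that the generator $R$
requires exactly $\wdim R$ cones, so that
   $$\rdim R\leq\wdim R.$$
For non-commutative rings a better generator often exists, since weak
dimension is not a derived invariant. For commutative noetherian
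rings there is none, by Letz's theorem. In this paper we decide
whether the same is true of commutative rings in general. All rings
below are commutative. We begin with two classes of rings for which
the answer is positive (Theorems~\ref{coherent} and~\ref{frobenius}).

\begin{theo}[Equality]
The equality $\rdim R=\wdim R$ holds whenever
\begin{enumerate}
 \item $R$ is coherent, or
 \item $R$ has prime characteristic and its Frobenius endomorphism is
 flat.
\end{enumerate}
\end{theo}

The second class contains all perfect rings, coherent or not. The
proof for the first class rests on the following extension of a
familiar property of regular noetherian local rings
(Theorem~\ref{exterior}). We derive it from Thomason's tensor
nilpotence theorem~\cite{T}.

\begin{theo}
Let $(R,\m,k)$ be a coherent local ring of finite weak global
dimension. Then $\Tor^R_*(k,k)$ is the exterior algebra on $\m/\m^2$.
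\end{theo}

In general the answer is negative, and the two dimensions can be
arbitrarily far apart. Fix a field $k$ and integers $d,e\geq 1$, and
form the fibre product
   $$R_{d,e}=k[x_1,\ldots,x_d]\times_k
     k[t_1^{1/2^\infty},\ldots,t_e^{1/2^\infty}]$$
over the maps which send all the variables to zero. This is a reduced
ring, and we have the following result (Theorem~\ref{gap}).

\begin{theo}[Gap]
If $d\geq 2e+1$, then
   $$\rdim R_{d,e}=d\quad\text{and}\quad\wdim R_{d,e}=d+2e.$$
Also, $\rdim R_{1,1}\leq 2$ and $\wdim R_{1,1}=3$.
\end{theo}

\section{Ghosts and a lower bound}

Our notation for triangulated categories, and the standard facts that
we use about ghosts, are collected in the Appendix. Complexes are
indexed homologically, and tensor products in derived categories are
derived.

Fix an integer $w\geq 1$. Given ideals $I\subseteq J$ of $R$, we write
$I\ll J$ if the map
   $$\Ext^i_R(R/J,N)\longrightarrow\Ext^i_R(R/I,N)$$
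is zero for every $R/J$-module $N$ and all $1\leq i\leq w$. This
relation is preserved when $I$ is made smaller or $J$ is made larger.

\begin{lem}\label{yoneda}
Let $J_0\ll J_1\ll\cdots\ll J_n$ with $1\leq n\leq w$, and let $M,N$
be $R/J_n$-modules. Then every morphism $\alpha:M\to N[n]$ in
$\cc D(R)$ is obtained by restriction of scalars from a composite of
$n$ ghosts in $\cc D(R/J_0)$.
\end{lem}

\begin{proof}
Take an exact sequence $0\to M'\to F\to M\to 0$ with $F$ free over
$R/J_{n-1}$. The map $F\to M$ factors through $F/J_nF$, so the image
of $\alpha$ in $\Ext^n_R(F,N)$ is zero. Hence
$\alpha=\beta[1]\circ\delta$, where $\delta:M\to M'[1]$ is the
connecting morphism and $\beta\in\Ext_R^{n-1}(M',N)$. The morphism
$\delta$ comes from a ghost in $\cc D(R/J_0)$. If $n=1$, then $\beta$
is a homomorphism of $R/J_0$-modules and we are done. Otherwise we
apply induction to $\beta$, as $M'$ and $N$ are $R/J_{n-1}$-modules.
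\end{proof}

\begin{lem}\label{split}
Let $\ff a$ be a proper radical ideal of a local ring $R$ and let
$G\in\perf(R)$. There are a finitely generated ideal
$I\subseteq\ff a$ and an element $f\notin\ff a$ such that
multiplication by $f$ on $G\otimes R/I$ factors in $\cc D(R/I)$
through a finite sum of shifts of $R/I$.
\end{lem}

\begin{proof}
Represent $G$ by a bounded complex of finitely generated free
modules, with differential $\partial$. Let $\ff q$ be a prime minimal
over $\ff a$. Over the field $(R/\ff a)_{\ff q}$ the complex $G$ is
homotopy equivalent to its homology. Thus there are graded matrices
$a,b,h$ over this field with $a\partial=0$, $\partial b=0$ and
$ba-1=\partial h+h\partial$. Clearing denominators, we obtain
$f\notin\ff q$ and matrices over $R$ which satisfy
   $$a\partial=0,\quad\partial b=0,\quad ba-f=\partial h+h\partial$$
modulo $\ff a$. These finitely many equations already hold modulo a
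finitely generated ideal $I\subseteq\ff a$.
\end{proof}

In the next proof ghosts are turned into $G$-ghosts by multiplying
them by a ring element. Related uses of the ghost lemma over
noetherian rings may be found in~\cite{BIKO,Le,Mi}.

\begin{prop}\label{criterion}
Let $\ff a$ be a proper radical ideal of a local ring $R$. Suppose
that for every finitely generated ideal $I\subseteq\ff a$ and every
$g\notin\ff a$ there are ideals
   $$I=J_0\ll J_1\ll\cdots\ll J_w$$
and $R/J_w$-modules $M,N$ with $g\Tor_w^R(M,N)\neq 0$. Then
$\rdim R\geq w$.
\end{prop}

\begin{proof}
Let $G\in\perf(R)$. Choose $I$ and $f$ as in Lemma~\ref{split} and
apply the hypothesis to $I$ and $g=f^w$. Put
$N^\vee=\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. For
$X\in\cc D(R)$ there is a natural isomorphism
   $$\Hom_{\cc D(R)}(X,N^\vee[w])\cong H_w(X\otimes N)^\vee.$$
So there are $\alpha:M\to N^\vee[w]$ and $z\in\Tor_w^R(M,N)$ with
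$(f^w\alpha)(z)\neq 0$. A free resolution of $M$ is a directed union
of bounded subcomplexes of finitely generated free modules. Hence
there is a morphism $X\to M$, with $X$ perfect, such that $z$ comes
from $H_w(X\otimes N)$. Its composite with $f^w\alpha$ is non-zero.

By Lemma~\ref{yoneda}, $\alpha$ comes from a composite of $w$ ghosts
in $\cc D(R/I)$. Let $\delta:Y\to Y'$ be one of them. Morphisms
$G[i]\to Y$ in $\cc D(R)$ correspond to morphisms
$\gamma:(G\otimes R/I)[i]\to Y$ in $\cc D(R/I)$. Each $f\gamma$
factors through a sum of shifts of $R/I$, whence $f\delta\gamma=0$.
Thus $f\delta$ is a $G$-ghost in $\cc D(R)$, and $f^w\alpha$ is a
composite of $w$ such morphisms. By the ghost lemma,
$X\notin\gen G_w$. As $G$ was arbitrary, $\rdim R\geq w$.
\end{proof}

\section{The Tor-algebra of a local ring}

Throughout this section $(R,\m,k)$ is a local ring, not necessarily
noetherian. The algebra $\Tor^R_*(k,k)$ is a {\it Hopf algebra with
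divided powers}. This means that it is a connected, strictly
graded-commutative Hopf algebra over $k$, whose elements of positive
even degree have divided powers $\gamma_j$, and that the
comultiplication $\Delta$ preserves divided powers. For noetherian
$R$ see~\cite[Ch.~2]{GL}. The structure is natural in local
homomorphisms, so the general case follows on writing $R$ as a
directed union of noetherian local subrings.

Let $P$ be a vector space concentrated in positive odd degrees, and
let $\Lambda(P)$ be the exterior Hopf algebra in which $P$ is
primitive. Recall that the cobar complex of $\Lambda(P)$ has
cohomology $\Sym^sP$ in cohomological degree $s$. For $y\in P$ the
cocycle $y^{\otimes s}$ represents $y^s$.

The following lemma belongs to the classical structure theory of
Hopf algebras. We include a proof because no finiteness is assumed in
individual degrees.

\begin{lem}\label{hopf}
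Let $H$ be a Hopf algebra with divided powers such that $H_i=0$ for
$i\gg 0$. Then its space $P$ of primitive elements is concentrated in
odd degrees, and $H=\Lambda(P)$.
\end{lem}

\begin{proof}
If $x\neq 0$ is primitive of even degree, then
$\Delta\gamma_j(x)=\sum_{a+b=j}\gamma_a(x)\otimes\gamma_b(x)$. By
induction $\gamma_j(x)\neq 0$ for all $j$, which is impossible. So
$P$ lies in odd degrees. The Hopf algebra map $\Lambda(P)\to H$ is
injective, because it is injective on primitive elements.

Suppose that $z$ is a homogeneous element of least degree outside
$\Lambda(P)$. We have $\gamma_j(ab)=0$ for $j\geq 2$ and $a,b$ of odd
degree, so $H/HP$ is again a bounded Hopf algebra with divided
powers. The image of $z$ in it is non-zero and of least positive
degree, hence primitive. Therefore $z$ has odd degree. The element
$\Delta z-z\otimes 1-1\otimes z$ is a $2$-cocycle of odd internal
degree in the cobar complex of $\Lambda(P)$. As $\Sym^2P$ lies in
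even degrees, it is the coboundary of some $z'\in\Lambda(P)$. Then
$z-z'\in P$, a contradiction.
\end{proof}

\begin{thm}[Thomason~{\cite[3.6]{T}}]\label{nilpotence}
Let $S$ be a ring and let $f:X\to Y$ be a morphism in $\cc D(S)$ with
$X$ perfect. If $f\otimes k(\ff p)=0$ for every residue field
$k(\ff p)$ of $S$, then $f^{\otimes j}=0$ for some $j\geq 1$.
\end{thm}

The limit of derived tensor powers used below also appears in the
higher almost ring theory of Hebestreit and Scholze~\cite{HS}.

\begin{prop}\label{idempotent}
Suppose that $\m=\m^2$ and that $\Tor_i^R(k,k)=0$ for $i\gg 0$. Then
$\Tor_i^R(k,k)=0$ for all $i>0$.
\end{prop}

\begin{proof}
Put $H=\Tor^R_*(k,k)$, so that $H=\Lambda(P)$ as in Lemma~\ref{hopf}.
Assume that $H\neq k$ and pick $0\neq y\in P$ of least degree
$\nu+1$. Since $\Tor_1^R(k,k)=\m/\m^2=0$, we have $\nu\geq 1$.

The inclusion $\iota:\m\to R$ gives a tower of derived tensor powers
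\begin{equation}\label{tower}
   \cdots\longrightarrow\m^{\otimes 3}\longrightarrow\m^{\otimes 2}
   \longrightarrow\m\longrightarrow R.
\end{equation}
The cone of $\m^{\otimes(s+1)}\to\m^{\otimes s}$ is
$\m^{\otimes s}\otimes k$. Its homology $(H_{>0}[-1])^{\otimes s}$ is
killed by $\m$ and lies in degrees $\geq s\nu$. Hence the homology of
the tower stabilizes in each degree. Let $L$ be its homotopy limit
and $T_s$ the cone of $L\to\m^{\otimes s}$. The modules killed by
$\m$ are closed under extensions, because $\m=\m^2$. Therefore the
homology of $T_s$ is also killed by $\m$ and lies in degrees
$\geq s\nu$. It follows that $L\otimes k$ has homology in degrees
$\geq s\nu-1$ for every $s$, that is, $L\otimes k=0$. Put $T=T_0$.
Then $R\to T$ induces an isomorphism $k\cong T\otimes k$, and
$T_{\ff p}=0$ for all primes $\ff p\neq\m$.

The triangle $\m\otimes T\to T\to k$ shows that the homology of
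$\m\otimes T$ is bounded below and killed by $\m$. So its lowest
non-zero homology module maps isomorphically to that of
$\m\otimes T\otimes k\cong\m\otimes k$. In particular
$y\in H_\nu(\m\otimes k)$ lifts to a morphism
$u:R[\nu]\to\m\otimes T$. Consider
   $$f=(\iota\otimes 1)u:R[\nu]\longrightarrow T.$$
We have $f\otimes k=0$ since $\nu>0$, and $f\otimes k(\ff p)=0$ for
$\ff p\neq\m$ since $T_{\ff p}=0$. By Theorem~\ref{nilpotence},
$f^{\otimes j}=0$ for some $j$. Put $U=T^{\otimes j}$. Then
$u^{\otimes j}$ is a class in $H_{j\nu}(\m^{\otimes j}\otimes U)$
which maps to zero in $H_{j\nu}(U)$.

Now tensor~\eqref{tower} with $U$ and take the spectral sequence of
the resulting exact couple in homology. The map $R\to U$ induces
$k\cong U\otimes k$. Hence the first page and its differential are
those of~\eqref{tower} itself, which is the canonical Adams tower of
the ring object $k$. Thus the first page is the cobar complex of $H$
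(see~\cite[\S2.2]{Ra}), and $E_2^s=\Sym^sP$. Here an element of
internal degree $t$ has homological degree $t-s$, which is even. All
differentials have homological degree $-1$, so they vanish from $E_2$
onwards.

The image of $u^{\otimes j}$ in $E_1^j$ is $\pm y^{\otimes j}$. As
$u^{\otimes j}$ dies in $H_{j\nu}(U)$, this image is a boundary on
some page, and therefore on the first page. But $y^j\neq 0$ in
$\Sym^jP$, a contradiction.
\end{proof}

\begin{thm}\label{exterior}
Let $R$ be a coherent local ring with $\wdim R<\infty$. Then
$\m/\m^2$ is finite-dimensional and the natural map
$\Lambda(\m/\m^2)\to\Tor^R_*(k,k)$ is an isomorphism.
\end{thm}

\begin{proof}
The map is injective by Lemma~\ref{hopf}. We show by induction on
$\wdim R$ that $d=\dim_k\m/\m^2$ is finite and that $\Tor_*^R(k,k)$
has total dimension $2^d$. If $\m=\m^2$, this is
Proposition~\ref{idempotent}.

Otherwise choose $c\in\m\setminus\m^2$ and put $R'=R/cR$, a coherent
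local ring. A coherent local ring of finite weak dimension is a
domain~\cite[6.2.10]{Gl}. Hence the derived tensor product
$R'\otimes_Rk$ is represented by the complex $\m/c\m\to R'$. The
kernel $cR/c\m\cong k$ of this map embeds in $\m/\m^2$, so it is a
direct summand of $\m/c\m$. Thus $R'\otimes_Rk\cong k\oplus k[1]$ in
$\cc D(R')$, and
   $$\Tor^R_i(M,k)\cong\Tor_i^{R'}(M,k)\oplus\Tor_{i-1}^{R'}(M,k)$$
for every $R'$-module $M$. Letting $M$ run over the finitely
presented $R'$-modules gives $\wdim R'<\wdim R$. Taking $M=k$
completes the induction.
\end{proof}

The theorem says that $\m$ is quasi-regular in the sense of
Quillen~\cite[\S6]{Q}. Related regularity conditions on
non-noetherian rings are studied in~\cite{ABM}. The following
consequences of quasi-regularity, and their proof, are Quillen's.

\begin{cor}\label{quillen}
Let $R$ be as in Theorem~\ref{exterior}. Then
$\bigoplus_n\m^n/\m^{n+1}\cong\Sym(\m/\m^2)$, and the maps
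$\Tor^R_*(\m^{n+1},k)\to\Tor^R_*(\m^n,k)$ are zero for all $n\geq 0$.
\end{cor}

\begin{proof}
Write $S^n$ and $\Lambda^q$ for the symmetric and exterior powers of
$\m/\m^2$. Put $T^n_q=\Tor_q^R(\m^n,k)$ and
$E^n_q=\Tor^R_q(\m^n/\m^{n+1},k)=\m^n/\m^{n+1}\otimes_k\Lambda^q$.
There are exact sequences
   $$T_q^{n+1}\longrightarrow T_q^n\xrightarrow{\ \pi\ }E_q^n
     \xrightarrow{\ \partial\ }T_{q-1}^{n+1}\longrightarrow T^n_{q-1}.$$
Filtering a dg algebra resolution of $k$ by the powers of $\m$, one
sees that $D=\pi\partial$ is a derivation of $E$. It vanishes on
$E^*_0$ and identifies $E^0_1$ with $E^1_0$, so it is the Koszul
differential.

Suppose that $T^{i+1}\to T^i$ is zero for $i<n$ and that
$S^i=\m^i/\m^{i+1}$ for $i\leq n$. This holds for $n=1$. Then
$\partial$ identifies $T^n_q$ with $E^{n-1}_{q+1}/DE^{n-2}_{q+2}$,
where $E^{-1}=0$. By exactness of the Koszul complex
$S^*\otimes\Lambda^*$ in positive weights, $\pi$ is injective on
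$T^n$. So $T^{n+1}\to T^n$ is zero, and
$\m^{n+1}/\m^{n+2}=T_0^{n+1}=E_1^n/DE_2^{n-1}=S^{n+1}$.
\end{proof}

\section{Coherent rings}

Over a coherent ring the relation $\ll$ can be checked on finitely
generated ideals, in the following sense.

\begin{lem}\label{finite}
Let $R$ be coherent, let $I$ be finitely generated and let $I\ll J$.
Then $I\ll\ff b$ for some finitely generated ideal $\ff b\subseteq J$.
\end{lem}

\begin{proof}
For an ideal $\ff b\supseteq I$ let $Q(\ff b)$ be the canonical free
resolution of $R/\ff b$, obtained by repeatedly taking the free
module on the underlying set of a module. Let $C_i(\ff b)$ be the
quotient of $Q_i(\ff b)$ by the sum of $\ff bQ_i(\ff b)$ and the
boundaries. Every $i$-cocycle on $Q(\ff b)$ with values in an
$R/\ff b$-module factors through the cocycle
$Q_i(\ff b)\to C_i(\ff b)$. Pulling the latter back along
$R/I\to R/\ff b$, we get a class
   $$\theta_i(\ff b)\in\Ext^i_R(R/I,C_i(\ff b)),$$
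and $I\ll\ff b$ if and only if $\theta_i(\ff b)=0$ for
$1\leq i\leq w$.

These constructions are functorial in $\ff b$, and
$C_i(J)=\varinjlim C_i(\ff b)$, where $\ff b$ runs over the finitely
generated ideals between $I$ and $J$. Since $R$ is coherent,
$\Ext^i_R(R/I,-)$ preserves direct limits. As the classes
$\theta_i(J)$ vanish for $1\leq i\leq w$, so do the $\theta_i(\ff b)$
for some such $\ff b$.
\end{proof}

The next lemma is a form of the Auslander--Buchsbaum formula.

\begin{lem}\label{grade}
Let $(R,\m)$ be a coherent local ring with $\wdim R=w$, where
$1\leq w<\infty$. There is a finitely generated ideal
$\ff c\subseteq\m$ such that $\Ext^i_R(M,R)=0$ for all $i<w$ and all
modules $M$ killed by a power of $\ff c$.
\end{lem}

\begin{proof}
Some finitely presented module has a minimal free resolution $F$ of
length exactly $w$. Let $\ff c$ be generated by the entries of the
matrix $F_w\to F_{w-1}$. Suppose that $i$ is least with
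$E=\Ext^i_R(R/\ff c,R)\neq 0$. The homology of
$\RHom(R/\ff c,F)\cong\RHom(R/\ff c,R)\otimes F$ in degree $w-i$ is
the kernel of $E\otimes F_w\to E\otimes F_{w-1}$. This map is zero,
so its kernel is not. Since $F$ resolves a module, we must have
$w-i\leq 0$.

The assertion for $R/\ff c$-modules now follows from the isomorphism
   $$\RHom_R(M,R)\cong\RHom_{R/\ff c}(M,\RHom_R(R/\ff c,R)),$$
and the general case by filtering $M$.
\end{proof}

\begin{thm}\textrm{\em(cf.~Letz~\cite{Le})}\label{coherent}
Let $R$ be a coherent ring. Then $\rdim R=\wdim R$.
\end{thm}

\begin{proof}
By Proposition~\ref{standard} we may assume that $w=\wdim R$ is
finite and positive, and we have to show that $\rdim R\geq w$. Some
localization of $R$ at a maximal ideal has weak dimension $w$, so we
may assume that $(R,\m,k)$ is local. We shall apply
Proposition~\ref{criterion} to $\ff a=\bigcap_n\m^n$. This ideal is
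prime, because the associated graded ring of $R$ is a domain by
Corollary~\ref{quillen}.

The same corollary shows that
$\Tor_i^R(R/\m^{n+1},k)\to\Tor^R_i(R/\m^n,k)$ is zero for
$i,n\geq 1$. Therefore
$\Ext_R^i(R/\m^n,N)\to\Ext_R^i(R/\m^{n+1},N)$ is zero whenever
$\m N=0$. By induction on $l$, the map
$\Ext_R^i(R/\m^n,N)\to\Ext_R^i(R/\m^{n+l},N)$ is zero whenever
$\m^lN=0$. Thus
   $$\m^{2n}\ll\m^n\quad\text{for all }n\geq 1.$$

Let $I\subseteq\ff a$ be finitely generated and let $g\notin\ff a$.
Choose $n$ with $g\notin\m^n$. Repeated use of Lemma~\ref{finite}
gives finitely generated ideals
   $$I=J_0\ll J_1\ll\cdots\ll J_w,\qquad J_i\subseteq\m^{2^{w-i}n}.$$
With $\ff c$ as in Lemma~\ref{grade}, put $M=R/(J_w+\ff c^n)$ and
$N=\Ext^w_R(M,R)$. Both are $R/J_w$-modules. The module $M$ is a
perfect complex, and $\RHom(M,R)\cong N[-w]$. Hence
$M\otimes N\cong\RHom(M,M)[w]$, and so
   $$\Tor^R_w(M,N)\cong\Hom_R(M,M)\cong M.$$
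This module is not killed by $g$, since $J_w+\ff c^n\subseteq\m^n$.
The hypothesis of Proposition~\ref{criterion} is satisfied.
\end{proof}

For instance, let $V$ be a valuation domain, of any rank, which is
not a field. Then $V[x_1,\ldots,x_n]$ is coherent of weak dimension
$n+1$ (see~\cite[Ch.~7]{Gl}), and so has Rouquier dimension $n+1$.

\section{Rings with flat Frobenius}

In this section $R$ is an $\mathbb F_p$-algebra whose Frobenius
endomorphism $F$ is flat. It is then faithfully flat, since it acts
as the identity on the spectrum. If $q$ is a power of $p$, we denote
by $J^{[q]}$ the ideal generated by the $q$th powers of the elements
of $J$.

\begin{lem}\label{uniform}
For every ideal $J$ of $R$ we have $J^{[p^w]}\ll J$.
\end{lem}

\begin{proof}
Put $S_j=R/J^{[p^j]}$. We first claim that the natural map
\begin{equation}\label{transition}
   \Tor_i^R(S_{j+1},S_{j+1})\longrightarrow\Tor_i^R(S_j,S_j)
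\end{equation}
is zero for $i>0$. Let $P$ be a simplicial resolution of $S_j$ by
polynomial $R$-algebras and let $B=P\otimes_RP$. By flatness, the
base change $F^*P$ resolves $S_{j+1}$, and
$\pi_i(F^*B)=F^*\pi_i(B)$. The relative Frobenius $F^*P\to P$ lifts
the surjection $S_{j+1}\to S_j$. So \eqref{transition} is the
$R$-linear extension of the map induced on $\pi_i(B)$ by the absolute
Frobenius of $B$. The Frobenius of a simplicial commutative
$\mathbb F_p$-algebra is zero on $\pi_i$ for
$i>0$~\cite[Prop.~11.6]{BS}, and the claim follows.

View the derived tensor product $S_j\otimes_RS_j$ as an object of
$\cc D(S_j)$ through its first factor, and let $C_j$ be the cone of
$S_j\to S_j\otimes_RS_j$. Its homology is $\Tor^R_{>0}(S_j,S_j)$. For
an $S_0$-module $N$ and $i\geq 1$ we have, compatibly in $j$,
   $$\Ext_R^i(S_j,N)\cong\Hom_{\cc D(S_j)}(C_j,N[i]).$$
By the claim, $C_w\to C_0$ is a composite of $w$ ghosts in
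$\cc D(S_w)$. By Lemma~\ref{connective} it factors through a complex
with homology in degrees $\geq w+1$. Such a complex has no non-zero
morphism to $N[i]$ for $i\leq w$.
\end{proof}

\begin{thm}\label{frobenius}
Let $R$ be an $\mathbb F_p$-algebra with flat Frobenius. Then
$\rdim R=\wdim R$.
\end{thm}

\begin{proof}
As before, we may assume that $w=\wdim R$ is finite and positive.
Choose modules $M_0,N_0$ and $0\neq z_0\in\Tor^R_w(M_0,N_0)$.
Localizing at a prime minimal over $\ann(z_0)$, we may assume that
$(R,\m)$ is local and that $\m$ is the radical of $\ann(z_0)$.

Let $J\subseteq\m$ be finitely generated, and write $(0:_MJ)$ for the
submodule of $M$ killed by $J$. The functor $\Tor^R_w$ is left exact
in each variable. Hence $\Tor_w^R((0:_{M_0}J),(0:_{N_0}J))$ is the
submodule of $\Tor_w^R(M_0,N_0)$ killed by $J$. It is non-zero, as
$z_0$ is killed by a power of $J$. So for every such $J$ there are
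$R/J$-modules $M,N$ with $\Tor_w^R(M,N)\neq 0$.

Put $\ff a=\bigcap_q\m^{[q]}$. By faithful flatness
$f^p\in\m^{[pq]}$ implies $f\in\m^{[q]}$, so $\ff a$ is radical. Let
$I\subseteq\ff a$ be finitely generated and let $g\notin\ff a$.
Choose $q$ with $g\notin\m^{[q]}$, and put $q_i=qp^{w(w-i)}$. There is
a finitely generated ideal $J\subseteq\m$ with
$I\subseteq J^{[q_0]}$. By Lemma~\ref{uniform},
   $$I\ll J^{[q_1]}\ll\cdots\ll J^{[q_w]}=J^{[q]}.$$
Take $R/J$-modules $M,N$ and $0\neq z\in\Tor_w^R(M,N)$. Let $M',N'$
be their base changes along the flat endomorphism $r\mapsto r^q$.
These are $R/J^{[q]}$-modules. The image of $z$ in $\Tor_w^R(M',N')$
has annihilator $\ann(z)^{[q]}\subseteq\m^{[q]}$, so it is not killed
by $g$. Now Proposition~\ref{criterion} gives $\rdim R\geq w$.
\end{proof}

Notice that the Rouquier dimension of a perfect ring can exceed its
Krull dimension. The perfection of $\mathbb F_p[x,y]/(xy)$ has Krull
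dimension one. It is not locally a domain, so its weak dimension, and
hence its Rouquier dimension, is at least two.

\section{Centred filtrations}

For the rest of the paper we fix a field $k$ and integers
$d,e\geq 1$, and put
   $$A=k[x_1,\ldots,x_d],\qquad
     V=\bigcup_{n\geq 0}k[t_1^{1/2^n},\ldots,t_e^{1/2^n}].$$
These are augmented $k$-algebras. We denote their augmentation ideals
by $\ff n$ and $\ff v$. By the Quillen--Suslin theorem, finitely
generated projective modules over either ring are free.

Given an augmented $k$-algebra $B$ and $X\in\perf(B)$, we set
$\overline X=k\otimes_BX$. We write $\cc P$ for the class of finite
sums of shifts of $B$.

\begin{defs}
Let $m\geq 1$ and $G,X\in\perf(B)$. A {\it centred $G$-filtration of
width $m$\/} on $X$ is a sequence of morphisms in $\perf(B)$
   $$0=X_{-1}\to X_0\to X_1\to\cdots\to X_m\to X_{m+1}=X$$
with the following properties. Here $\gr_jX$ is the cone of
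$X_{j-1}\to X_j$, and $W_j$ is the image of $H_*(\overline X_j)$ in
$W=H_*(\overline X)$.
\begin{enumerate}
\item[(F1)] The objects $\gr_0X$ and $\gr_{m+1}X$ lie in $\gen G_e$,
and $\gr_jX\in\gen G_1$ for $1\leq j\leq m$.
\item[(F2)] $W_0=0$ and $W_m=W$.
\end{enumerate}
We call $(W_j)$ the {\it induced filtration\/} of $W$.
\end{defs}

Condition (F1) alone gives $X\in\gen G_{2e+m}$. Condition (F2) will
allow us to glue a filtration over $A$ to a filtration over $V$
without making either of them longer.

\begin{lem}\label{syzygy}
Let $B$ be a polynomial ring in $n\geq 1$ variables over $k$ and let
$U\in\perf(B)$. There is a triangle $U'\to U\to N\to U'[1]$ in which
$U'\in\cc P^{*n}$, $N\in\cc P$ and $U\to N$ is a ghost. In particular
$U\in\cc P^{*(n+1)}$.
\end{lem}

\begin{proof}
Put $U_0=U$. Inductively, let $U_{i+1}$ be the cone of a morphism
$P_i\to U_i$, with $P_i\in\cc P$, which is surjective on homology.
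Then $U_i\to U_{i+1}$ is a ghost. The homology modules of $N=U_n$ are
$n$th syzygies, hence free, so $N\in\cc P$. The fibre of $U\to N$
lies in $\cc P^{*n}$ by the octahedral axiom.
\end{proof}

Write $(-)^*=\RHom_A(-,A)$ and
   $$G_A=A\oplus k\oplus\ff n\oplus\ff n^*\in\perf(A).$$

\begin{prop}\label{discrete}
Suppose that $m\geq 2$ and $d+1\leq 2e+m$, or that $m=1$ and
$d\leq e$. Then every $Y\in\perf(A)$ has a centred $G_A$-filtration
of width $m$.
\end{prop}

\begin{proof}
Let $\cc K$ be the class of finite sums of shifts of $k$. A morphism
from an object of $\cc P$ to an object of $\cc K$ is given by a graded
matrix over $k$, which can be diagonalized. So its cone is a sum of
shifts of $A$, $k$ and $\ff n$. Thus $\cc K*\cc P\subseteq\gen{G_A}_1$.
Applying $(-)^*$ and using $k^*\cong k[-d]$, we also get
$\cc P*\cc K\subseteq\gen{G_A}_1$.

By Lemma~\ref{syzygy} there is a sequence
   $$Y'_0\to Y'_1\to\cdots\to Y'_m\to Y$$
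in which $Y'_0$ and the cone $Y''$ of the last morphism lie in
$\cc P^{*e}$, and the other cones lie in $\cc P$. If $m=1$ we can and
do take $Y_0'=0$.

We modify both ends. Replace $Y_0'$ by $Y_0=\ff n\otimes Y_0'$, which
maps to $Y_0'$ with cone $k\otimes Y_0'\in\cc K$. Replace $Y_m'$ by the
fibre $Y_m$ of the composite $Y\to Y''\to\ff n^*\otimes Y''$. Then
$Y_m'\to Y$ factors through a morphism $Y_m'\to Y_m$ with cone
$k^*\otimes Y''\in\cc K$. Keep $Y_j=Y_j'$ for $0<j<m$.

The new outer cones are $\ff n\otimes Y_0'$ and $\ff n^*\otimes Y''$,
and they lie in $\gen{G_A}_e$. We have $\gr_mY\in\cc P*\cc K$. If
$m\geq 2$ then $\gr_1Y\in\cc K*\cc P$, and $\gr_jY\in\cc P$ for
$1<j<m$. This proves (F1). The morphism $\ff n\to A$ and its dual
$A\to\ff n^*$ vanish after applying $k\otimes_A-$. Hence so do
$Y_0\to Y$ and $Y\to\gr_{m+1}Y$, which is (F2).
\end{proof}

Over $V$ no extra generator is needed. What is more, the induced
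filtration can be prescribed. It is here that we use the square roots
of the variables.

\begin{prop}\label{dense}
Let $Z\in\perf(V)$ and $m\geq 1$, and let
$0=W_0\subseteq\cdots\subseteq W_m=W$ be any filtration of
$W=H_*(\overline Z)$ by graded subspaces. Then $Z$ has a centred
$V$-filtration of width $m$ which induces it.
\end{prop}

\begin{proof}
Represent $Z$ by a bounded complex of finitely generated free
modules. For $n$ large and $s_i=t_i^{1/2^n}$, the entries of its
differential lie in $k[s_1^2,\ldots,s_e^2]$. We may therefore regard
$Z$ as a complex over $B=k[s_1,\ldots,s_e]$. It is enough to construct
a centred $B$-filtration there and then extend scalars to $V$. Put
$\ff b=(s_1,\ldots,s_e)$ and $\ff b'=(s_1^2,\ldots,s_e^2)$, so that
\begin{equation}\label{constant}
   Z/\ff b'Z=(B/\ff b')\otimes_k\overline Z.
\end{equation}

Choose a chain map $\overline Z\to W$ which is the identity on
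homology. It gives a surjection of complexes of $B$-modules $Z\to W$.
For $0\leq j\leq m$ define
   $$Z_j=Z\times_W(B\otimes_kW_j).$$
Then $Z_j/Z_{j-1}=B\otimes_kW_j/W_{j-1}$ lies in $\cc P$ for
$1\leq j\leq m$. The projection $Z_m\to Z$ is onto with kernel
$\ff b\otimes_kW$. So its cone lies in $\gen B_e$, because $\ff b$
has projective dimension $e-1$.

We claim that the connecting morphism $\rho:Z\to(\ff b\otimes_kW)[1]$
satisfies $\overline\rho=0$. By~\eqref{constant}, $\rho$ factors
through the tensor product over $k$ of $W$ with
   $$B/\ff b'\longrightarrow k\longrightarrow\ff b[1].$$
Comparing Koszul resolutions, one sees that
$\Tor_i^B(B/\ff b',k)\to\Tor_i^B(k,k)$ is zero for $i>0$. Also
$k\otimes_B\ff b[1]$ has homology only in positive degrees. So the
displayed composite vanishes after applying $k\otimes_B-$, and the
claim follows.

Thus $H_*(\overline Z_m)\to W$ is onto. This map is also the one
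induced by the projection $Z_m\to B\otimes_kW$. The exact sequence
   $$H_*(\overline Z_j)\longrightarrow H_*(\overline Z_m)
     \longrightarrow W/W_j$$
now shows that the image of $H_*(\overline Z_j)$ in $W$ is exactly
$W_j$.

It remains to shorten $Z_0$. Take a triangle $U'\to Z_0\to N$ as in
Lemma~\ref{syzygy} and replace $Z_0$ by $U'\in\gen B_e$. The image of
$H_*(\overline{U'})$ in $W$ is still zero. The cone of $U'\to Z_1$ is
an extension of $B\otimes_kW_1$ by $N$, whose connecting morphism
$B\otimes_kW_1\to N[1]$ factors through the ghost $Z_0[1]\to N[1]$.
This morphism is therefore zero, and the cone lies in $\cc P$.
\end{proof}

\section{The dimensions of the rings $R_{d,e}$}

Let $R=R_{d,e}=A\times_kV$. Thus $R=k\oplus\ff n\oplus\ff v$ with
$\ff n\ff v=0$, and both $A$ and $V$ are retracts of $R$. The
annihilator $\ff v$ of $x_1$ is not finitely generated, so $R$ is not
coherent. That a local ring with zero divisors can have finite
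homological dimension was discovered by Osofsky~\cite{Os}.

\begin{prop}\label{weak}
The ring $R$ has weak global dimension $d+2e$.
\end{prop}

\begin{proof}
For a non-empty set $S\subseteq\{1,\ldots,e\}$ let $\ff v_S$ be the
ideal spanned by the monomials in which each $t_i$, $i\in S$, has
positive exponent. It is a direct limit of copies of $R$ along
multiplication by the roots of $\prod_{i\in S}t_i$, and likewise of
copies of $V$. So it is flat over both rings, and
$\ff v_S\otimes_V\ff v_S=\ff v_S$. Consider the complex
   $$L=\bigotimes_{i=1}^e(\ff v_{\{i\}}\to R),\qquad
     L_0=R,\quad L_j=\bigoplus_{|S|=j}\ff v_S\quad(j\geq 1).$$
The complex $V\otimes_RL$ is a flat resolution of $k$ over $V$, being
the tensor product over $k$ of such resolutions in one variable. It
agrees with $L$ in positive degrees. Hence $L$ is a flat resolution
of $A=R/\ff v$ of length $e$.

For $R$-modules $M$ and $N$ there is a triangle
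   $$\ff v\otimes_RM\otimes_RN\longrightarrow M\otimes_RN
     \longrightarrow(A\otimes_RM)\otimes_A(A\otimes_RN).$$
We have $\wdim V\leq e$, since $V$ is a directed union of polynomial
rings in $e$ variables. So the complex
   $$\ff v_S\otimes_RM\otimes_RN\cong
     (\ff v_S\otimes_RM)\otimes_V(\ff v_S\otimes_RN)$$
has homology in degrees $\leq e$. As $L_e\to\cdots\to L_1$ resolves
$\ff v$, the first term of the triangle has homology in degrees
$\leq 2e-1$. The third term has homology in degrees $\leq d+2e$. It
follows that $\wdim R\leq d+2e$ and that
   $$\Tor^R_{d+2e}(M,N)\cong\Tor_d^A(\Tor_e^R(A,M),\Tor_e^R(A,N)).$$
Take $M=N=V/(t_1,\ldots,t_e)$. Then
$\Tor_e^R(A,M)=\Tor_e^V(k,M)=k$, and the right-hand side is
$\Tor_d^A(k,k)\neq 0$.
\end{proof}

To bound the Rouquier dimension we patch complexes, as
Milnor~\cite[\S2]{M} patches projective modules. Let $Y$ and $Z$ be
bounded complexes of finitely generated free modules over $A$ and $V$
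respectively, and let $\phi:\overline Y\to\overline Z$ be an
isomorphism of complexes. Define a complex of $R$-modules
$Y\times_\phi Z$ by the exact sequence
\begin{equation}\label{patch}
   0\longrightarrow Y\times_\phi Z\longrightarrow Y\oplus Z
   \longrightarrow\overline Z\longrightarrow 0,
   \qquad(y,z)\mapsto\phi(\overline y)-\overline z.
\end{equation}
We omit $\phi$ when it is evident. Every bounded complex $X$ of
finitely generated free $R$-modules equals
$(A\otimes_RX)\times(V\otimes_RX)$. In particular,
\begin{equation}\label{induced}
   R\otimes_AY=Y\times(V\otimes_k\overline Y),\qquad
   R\otimes_VZ=(A\otimes_k\overline Z)\times Z.
\end{equation}

\begin{lem}\label{invariance}
Let $(Y,Z,\phi)$ and $(Y',Z',\phi')$ be as above. Suppose that
$f:Y\to Y'$ and $g:Z\to Z'$ are homotopy equivalences such that
$\phi'\overline f$ and $\overline g\phi$ agree on homology. Then
$Y\times_\phi Z\cong Y'\times_{\phi'}Z'$ in $\cc D(R)$.
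\end{lem}

\begin{proof}
Since $k$ is a field, $\phi'\overline f\phi^{-1}-\overline g$ is
null-homotopic. Lifting a null-homotopy to $V$, we can change $g$
within its homotopy class so that $\phi'\overline f=\overline g\phi$.
Now apply the five lemma to the sequences~\eqref{patch}.
\end{proof}

\begin{lem}\label{summand}
Let $C$ be a complex of vector spaces with a finite filtration by
subcomplexes. Give $W=H_*(C)$ the induced filtration and the zero
differential. Then there is an isomorphism of filtered complexes
$C\cong W\oplus D$, with $D$ acyclic, which is the identity on
homology.
\end{lem}

\begin{proof}
Lift a basis of $W$ adapted to the filtration to cycles of the same
filtration degrees. This gives a filtered chain map $W\to C$. The
projection from the cycles onto $W$ preserves filtrations, so it
extends to a graded filtered linear map $C\to W$. This extension
kills boundaries and is left inverse to $W\to C$. Let $D$ be its
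kernel.
\end{proof}

\begin{prop}\label{upper}
Let $m$ be as in Proposition~\ref{discrete} and let
$G=R\otimes_AG_A$. Then $\perf(R)=\gen G_{2e+m}$.
\end{prop}

\begin{proof}
Every perfect complex is a direct summand of a bounded complex $X$ of
finitely generated free modules, so it is enough to treat such an
$X$. Put $W=H_*(\overline X)$. Choose a centred $G_A$-filtration of
width $m$ on $A\otimes_RX$. By Proposition~\ref{dense} there is a
centred $V$-filtration of width $m$ on $V\otimes_RX$ which induces
the same filtration of $W$. Using mapping cylinders, we represent
these by bounded complexes $Y\simeq A\otimes_RX$ and
$Z\simeq V\otimes_RX$ of finitely generated free modules, filtered by
subcomplexes with degreewise free quotients $\gr_jY$ and $\gr_jZ$.

By Lemma~\ref{summand} we have filtered isomorphisms
$\overline Y\cong W\oplus D$ and $\overline Z\cong W\oplus E$, with
$D$ and $E$ acyclic. Set
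   $$Y^\sharp=Y\oplus(A\otimes_kE),\qquad
     Z^\sharp=Z\oplus(V\otimes_kD).$$
Both reduce to the filtered complex $W\oplus D\oplus E$. Patching them
along this identification gives a complex
$X^\sharp=Y^\sharp\times Z^\sharp$. The added summands are
contractible, so $X^\sharp\cong X$ by Lemma~\ref{invariance}. The
filtrations patch as well, and by~\eqref{patch}
   $$\gr_jX^\sharp=\gr_jY^\sharp\times\gr_jZ^\sharp.$$

Let $j=0$ or $j=m+1$. Then $\gr_jW=0$ by (F2), so $\gr_jY$ reduces to
$\gr_jD$ and $\gr_jZ$ reduces to $\gr_jE$. The patching therefore
splits into two parts, and~\eqref{induced} gives
   $$\gr_jX^\sharp\cong(R\otimes_A\gr_jY)\oplus(R\otimes_V\gr_jZ).$$
This lies in $\gen G_e$ by (F1), since $R$ is a direct summand of $G$.

Let $1\leq j\leq m$. By (F1), $\gr_jZ^\sharp$ is homotopy equivalent
to a complex of free $V$-modules with zero differential. Every
isomorphism of graded vector spaces lifts to $V$. So there is a
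homotopy equivalence from $\gr_jZ^\sharp$ to
$V\otimes_k\overline{\gr_jY^\sharp}$ which, on the homology of the
reductions, is the patching identification. By
Lemma~\ref{invariance} and~\eqref{induced},
   $$\gr_jX^\sharp\cong R\otimes_A\gr_jY^\sharp
     =(R\otimes_A\gr_jY)\oplus(R\otimes_k\gr_jE)\in\gen G_1.$$
Adding up the lengths, we obtain $X\in\gen G_{e+m+e}$.
\end{proof}

\begin{thm}[Gap]\label{gap}
For all $d,e\geq 1$ we have $\wdim R_{d,e}=d+2e$ and
   $$d\leq\rdim R_{d,e}\leq\max(d,2e+1).$$
If $d\leq e$, then $\rdim R_{d,e}\leq 2e$.
\end{thm}

\begin{proof}
The weak dimension is given by Proposition~\ref{weak}. Since $A$ is a
retract of $R_{d,e}$, we have $\rdim R_{d,e}\geq\rdim A=d$. The upper
bounds follow from Proposition~\ref{upper}, with $m=\max(2,d+1-2e)$
and $m=1$ respectively.
\end{proof}

\begin{cor}\label{pairs}
Let $r,w$ be positive integers. Suppose that $r\leq w\leq 2r-2$, or
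that $w=2r-1$ and $r$ is odd or equal to $2$. Then there is a reduced
$k$-algebra $S$ with $\rdim S=r$ and $\wdim S=w$.
\end{cor}

\begin{proof}
If $w=r$, take $S=k[y_1,\ldots,y_r]$. Otherwise take
$S=R_{d,e}\times k[y_1,\ldots,y_r]$, where $d=e=1$ if $r=2$, and
$e=\lfloor(r-1)/2\rfloor$, $d=w-2e$ if $r\geq 3$. Then
$\rdim R_{d,e}\leq r$ and $\wdim R_{d,e}=w$. Each of the two
dimensions of a finite product is the maximum over the factors.
\end{proof}

We do not know the full set of pairs $(\rdim S,\wdim S)$. In
particular, we do not know whether $\wdim S\leq 2\rdim S$ for every
commutative ring $S$.

\section{Appendix}

Let $\cc X,\cc Y$ be classes of objects in a triangulated category
$\cc T$. The class $\cc X*\cc Y$ consists of the objects $Z$ which fit
into a triangle $X\to Z\to Y\to X[1]$ with $X\in\cc X$ and
$Y\in\cc Y$. This operation is associative, and $\cc X^{*n}$ denotes
the $n$-fold product. For $G\in\cc T$, let $\gen G_1$ consist of the
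direct summands of finite sums of shifts of $G$, and let $\gen G_n$
consist of the direct summands of objects of $\gen G_1^{*n}$. One has
$\gen G_a*\gen G_b\subseteq\gen G_{a+b}$. The {\it Rouquier
dimension\/} of $\cc T$ is the least $n\geq 0$ such that
$\cc T=\gen G_{n+1}$ for some $G$, or $\infty$ if there is no such
$n$.

Let $R\to S$ be a localization, or a ring homomorphism with a
section. Then every perfect complex over $S$ is a direct summand of
one extended from $R$, and so $\rdim S\leq\rdim R$.

A morphism $f$ is a {\it $G$-ghost\/} if $\Hom(G[i],f)=0$ for all
$i\in\mathbb Z$. The {\it ghost lemma\/} (see~\cite[4.11]{Ro}) states
that $\Hom(X,f)=0$ whenever $X\in\gen G_n$ and $f$ is a composite of
$n$ $G$-ghosts. An $R$-ghost in $\cc D(R)$, that is, a morphism which
is zero on homology, is simply called a {\it ghost}.

\begin{lem}\label{connective}
Let $X\in\cc D(R)$ have homology in degrees $\geq c$. Every composite
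of $n$ ghosts starting at $X$ factors through a complex with homology
in degrees $\geq c+n$.
\end{lem}

\begin{proof}
Choose $P\to X$ surjective on homology, where $P$ is a direct sum of
shifts $R[i]$ with $i\geq c$. Its cone $X'$ has homology in degrees
$\geq c+1$, and the first ghost factors through $X'$. The resulting
morphism out of $X'$, followed by the second ghost, is again a ghost.
Continue by induction.
\end{proof}

The {\it weak global dimension\/} $\wdim R$ is the supremum of the
integers $n$ with $\Tor_n^R(-,-)\neq 0$. It is the supremum of the weak
global dimensions of the localizations at maximal ideals. For a
coherent ring it is also the supremum of the projective dimensions of
the finitely presented modules (see~\cite{Gl}).

\begin{prop}\label{standard}
For a ring $R$ and $n\geq 0$, one has $\perf(R)=\gen R_{n+1}$ if and
only if $\wdim R\leq n$. Consequently $\rdim R\leq\wdim R$, and if one
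of these is finite then so is the other.
\end{prop}

\begin{proof}
By~\cite{HL}, $\wdim R\leq n$ if and only if every perfect complex is
a direct summand of an object of $\cc F^{*(n+1)}$, where $\cc F$ is
the class of arbitrary direct sums of shifts of $R$. For compact
objects finite sums suffice~\cite[2.2.4]{BV}. This proves the first
statement. If $\perf(R)=\gen G_a$ and $G\in\gen R_b$, then
$\perf(R)=\gen R_{ab}$, which gives the rest.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} S. Alvite, N. G. Barral, J. Majadas, Formally regular
rings and descent of regularity, arXiv:2207.04450.

\bibitem{BIKO} P. A. Bergh, S. B. Iyengar, H. Krause, S. Oppermann,
Dimensions of triangulated categories via Koszul objects, Math. Z.
265 (2010), 849--864.

\bibitem{BS} B. Bhatt, P. Scholze, Projectivity of the Witt vector
affine Grassmannian, Invent. Math. 209 (2017), 329--423.

\bibitem{BV} A. Bondal, M. Van den Bergh, Generators and
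representability of functors in commutative and noncommutative
geometry, Mosc. Math. J. 3 (2003), 1--36.

\bibitem{Gl} S. Glaz, Commutative coherent rings, Lecture Notes in
Math. 1371, Springer, 1989.

\bibitem{GL} T. H. Gulliksen, G. Levin, Homology of local rings,
Queen's Papers in Pure and Appl. Math. 20, Queen's University, 1969.

\bibitem{HS} F. Hebestreit, P. Scholze, A note on higher almost ring
theory, preprint, 2024.

\bibitem{HL} M. Hovey, K. Lockridge, The ghost and weak dimensions of
rings and ring spectra, Israel J. Math. 182 (2011), 31--46.

\bibitem{Le} J. C. Letz, The Rouquier dimension of the category of
perfect complexes over a regular ring, arXiv:2506.24038.

\bibitem{Mi} Y. Mifune, A lower bound for the Rouquier dimension of
derived categories over commutative rings, arXiv:2606.31246.

\bibitem{M} J. Milnor, Introduction to algebraic $K$-theory, Ann. of
Math. Studies 72, Princeton Univ. Press, 1971.

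\bibitem{Os} B. L. Osofsky, A commutative local ring with finite
global dimension and zero divisors, Trans. Amer. Math. Soc. 141
(1969), 377--385.

\bibitem{Q} D. Quillen, On the (co-)homology of commutative rings,
Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem{Ra} D. C. Ravenel, Complex cobordism and stable homotopy
groups of spheres, Academic Press, 1986.

\bibitem{Ro} R. Rouquier, Dimensions of triangulated categories, J.
K-Theory 1 (2008), 193--256.

\bibitem{St} G. Stevenson, Rouquier dimension versus global
dimension, arXiv:2410.04793.

\bibitem{T} R. W. Thomason, The classification of triangulated
subcategories, Compositio Math. 105 (1997), 1--27.

\end{thebibliography}

\end{document}
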